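\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{gLLL}{General LLL}
\newtheorem*{walk}{Single-Variable Walk}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A Local Lemma for Single-Variable Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The basic focused search algorithm, WalkSAT, repairs a violated constraint by changing one of its variables, chosen at random. Algorithmic versions of the Lov\'asz Local Lemma (LLL) say little about it, because they need every step to inject about as much randomness as a violation is surprising. We introduce an entropy potential that removes this requirement, and use it to show that changing one variable reaches the thresholds of the probabilistic method. On every instance, from every start and under every choice of violated constraints, the walk converges up to the exact threshold of the union bound. On dependency graphs of polynomial growth it converges in linear time under the LLL condition $pD\lesssim 1$, up to a factor polynomial in the arity and in $\log(1/p)$. For $k$-SAT on such graphs this allows $2^k/\mathrm{poly}(k)$ neighbors per clause, which is optimal up to the polynomial. On arbitrary dependency graphs we prove convergence up to Shearer's exact threshold for extremal instances, and up to a constant factor from it for bounded arity. For every $k$-CNF formula with $2^{(1-\epsilon)k}$ occurrences per variable, resampling $O_\epsilon(\log\Delta)$ variables per step suffices, where $\Delta$ is the number of variables that a variable meets. Whether one variable suffices on all instances of the LLL is left open.
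\end{abstract}

\newpage

\section{Introduction}

Let $V$ be a set of $n$ variables with finite domains and let $\Omega$ be the set of all assignments, or \emph{states}. A \emph{flaw} is a set $f_i\subseteq\Omega$, $i\in[m]$, determined by the variables in a non-empty set $V_i$, its \emph{scope}. Flaw $f_i$ is \emph{present} in $\sigma$ if $\sigma\in f_i$, and we seek a \emph{flawless} state. The example to keep in mind is a CNF formula, with one flaw per clause. Two flaws are adjacent in the \emph{dependency graph} if their scopes meet, and $\Gamma(i)$ denotes the set consisting of $i$ and its neighbors. Given a product measure $\mu$ on $\Omega$, with $p_i=\mu(f_i)$, the Lov\'asz Local Lemma~\cite{EL} reads as follows.

\begin{gLLL}
A flawless state exists whenever there are positive numbers $\{\psi_i\}$ such that for every $i\in[m]$,
\begin{equation}\label{eq:LLL}
\frac{p_i}{\psi_i}\prod_{j\in\Gamma(i)}(1+\psi_j)\le 1\enspace .
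\end{equation}
\end{gLLL}

In particular, $\e p(D+1)\le1$ suffices when all $p_i\le p$ and all degrees are at most $D$. Moser~\cite{Moser} and Moser and Tardos~\cite{MT} proved that under~\eqref{eq:LLL} a flawless state is found quickly by repeatedly resampling \emph{all} the variables of a present flaw. Kolipaka and Szegedy~\cite{KS} extended this to the optimal condition of Shearer~\cite{Shearer}. The resampling algorithm is \emph{focused}, meaning that it only touches variables of present flaws. Focusing was introduced much earlier, by Papadimitriou~\cite{Papa}, whose algorithm makes a far smaller move.

\begin{walk}
While some flaw is present, select a present flaw $f_i$, choose $v\in V_i$ uniformly at random, and resample $v$ according to $\mu$.
\end{walk}

For CNF formulas and the uniform measure, deleting the steps that change nothing gives (pure) WalkSAT, which flips a random variable of a violated clause. This walk is the core of Sch\"oning's algorithm~\cite{Schoning} and of a large family of practical solvers~\cite{SKC}. It is natural to ask whether it was an algorithmic local lemma all along.

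A series of frameworks has been built to analyze focused algorithms other than that of Moser and Tardos. These include flaws and actions~\cite{AI}, resampling oracles~\cite{HV}, and the framework of Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK}, which is our starting point. The last of these accepts any focused algorithm. It replaces $p_i$ in~\eqref{eq:LLL} by a \emph{charge}, equal to $p_i$ times the distortion of $\mu$ caused by addressing $f_i$. For WalkSAT and the uniform measure, however, a clause of width $k$ has charge $1/k$ rather than $2^{-k}$. The resulting form of~\eqref{eq:LLL} tolerates $O(k)$ neighbors, where the LLL tolerates about $2^k/\e$. Likewise, partial resampling~\cite{HS} gets credit only for the variables that it resamples.

The obstacle is shared by all arguments that enumerate the sequence of flaws addressed. A flip consumes $\log_2k$ random bits, while naming the next flaw can take almost $k$. The two algorithms also behave differently. Gao, He and Jiang~\cite{GHJ} recently found formulas on which the resampling algorithm takes linear time and WalkSAT exponential time.

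In this work we analyze the walk without recording which flaws it addresses. We use the walk's own history to define a probability density $g$, and we average $\ln g$ over random subsets of the variables, of all sizes, to get a potential. The weights are chosen so that resampling $v$ lowers the potential by the information that $g$ carries about $v$, when the variables are revealed in random order. By the chain rule, these contributions add up over a scope. As a result, a step that resamples one of $k$ variables earns a $1/k$ share of $\ln(1/p_i)$, and it also pays only a $1/k$ share of the cost of naming the flaw. The two shares are equal, which is why we reach optimal thresholds.

\section{Statement of Results}

Theorems~\ref{thm:first}--\ref{thm:main} come from the potential just described. Theorem~\ref{thm:first} is a global statement with an exact threshold, Theorem~\ref{thm:ball} is its local counterpart, and Theorem~\ref{thm:main} is the general local condition. Theorem~\ref{thm:shearer} reaches Shearer's threshold on extremal instances through a second entropy inequality. Theorems~\ref{thm:arity} and~\ref{thm:partial} make no structural assumption at all. The consequences for satisfiability are collected as Theorem~\ref{thm:sat} in Section~\ref{sec:sat}.

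\subsection{Setup}

We assume that $\mu=\prod_v\mu_v$ has full support, that flaws are non-empty, and that every variable lies in some scope. We let $k=\max_i|V_i|$ and $H_u=1+1/2+\dots+1/u$. The starting state has an arbitrary distribution $\theta$, and
\[
K_0=\sum_\sigma\theta(\sigma)\ln\frac{\theta(\sigma)}{\mu(\sigma)}\enspace .
\]
Thus $K_0=0$ if $\theta=\mu$, and $K_0\le n\ln2$ for any start if $\mu$ is uniform on $\{0,1\}^n$. Unless we say otherwise, flaw choice is arbitrary. It may be randomized and may depend on the entire past.

\subsection{The First Moment}

Some state has at most $\sum_ip_i$ flaws. Our first result is that the walk finds such a state on every instance.

\begin{theorem}\label{thm:first}
Let $0<\epsilon<1$. If $\sum_ip_i\le1-\epsilon$, then the expected number of steps before the walk reaches a flawless state is at most
\[
\frac{2k}{\epsilon}\left(K_0+H_n\ln\frac2\epsilon\right)\enspace .
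\]
If all scopes have size $k$, the flaw is chosen uniformly among those present, and $\sum_ip_i\le(1-\epsilon)M$, then the same bound holds for reaching a state with fewer than $M$ flaws.
\end{theorem}

The threshold is exact, since flaws that partition $\Omega$ have $\sum_ip_i=1$.

\subsection{A Local Condition}

It is enough for the union bound to hold in every ball of a radius that does not depend on $n$ or $m$.

\begin{theorem}\label{thm:ball}
Let $p_i\le p$ for all $i$ and let $R=\lceil2k\ln^2(1/p)\rceil$. Suppose that every ball of radius $R+1$ in the dependency graph contains at most $B$ flaws. If
\[
15\,pB\le1\enspace ,
\]
then the walk reaches a flawless state in at most $k\left(K_0+n\ln(1/p)\right)$ steps in expectation.
\end{theorem}

Suppose that the dependency graph has polynomial growth, with at most $D\rho^r$ flaws in a ball of radius $\rho\ge1$. Then Theorem~\ref{thm:ball} asks for the LLL condition $pD\lesssim1$, up to a factor $O(k\ln^2(1/p))^r$. The flaws themselves are arbitrary events.

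\subsection{A General Theorem}

Theorem~\ref{thm:ball} is an instance of an asymmetric condition, whose parameters are weights $\psi_i$, as in~\eqref{eq:LLL}, and a random partition of the variables. Both belong to the analysis only, and the algorithm knows neither. For $U\subseteq V$, write $i\sim U$ if $V_i\cap U\ne\emptyset$, and let $Z_U=1+\sum_{j\sim U}\psi_j$.

\begin{theorem}[Main result]\label{thm:main}
Let $\mathcal P$ be a random partition of $V$, and let $\alpha_i$ be the probability that $V_i$ lies inside one block. Suppose that there are positive numbers $\{\psi_i\}$ and $\delta$ such that for every $i\in[m]$,
\begin{equation}\label{eq:main}
\alpha_i\ln\frac1{p_i}-\E\sum_{U\in\mathcal P:\,i\sim U}\ln\frac{Z_U}{\psi_i}\ge\delta\enspace .
\end{equation}
Then the walk reaches a flawless state in at most $kT_0/\delta$ steps in expectation, where
\[
T_0=K_0+\E\sum_{U\in\mathcal P}H_{|U|}\ln Z_U\enspace .
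\]
\end{theorem}

For a scope that always lies in the same block $U$, condition~\eqref{eq:main} is $\frac{p_i}{\psi_i}\bigl(1+\sum_{j\sim U}\psi_j\bigr)\le\e^{-\delta}$. It is the probability $p_i$ that appears here, and no distortion is charged.

\subsection{Shearer's Condition for Extremal Instances}

For $S\subseteq[m]$ let $q_S(x)=\sum_I(-1)^{|I|}\prod_{i\in I}x_i$, where $I$ ranges over the subsets of $S$ that are independent in the dependency graph. Write $q=q_{[m]}$. \emph{Shearer's region} is
\[
\Sh=\{x\in[0,\infty)^m:\ q_S(x)>0\text{ for all }S\subseteq[m]\}\enspace .
\]
It contains every vector $(p_i)$ satisfying~\eqref{eq:LLL}, and for such a vector $q\ge\prod_i(1+\psi_i)^{-1}$ (see~\cite{Shearer,HV}).

\begin{definition}[\cite{KS,GJL}]
An instance is \emph{extremal} if adjacent flaws are disjoint.
\end{definition}

Sink-free orientations are a standard example. In an extremal instance, inclusion--exclusion shows that $q_S(p_1,\dots,p_m)$ is the probability of avoiding all flaws in $S$. So a flawless state exists if and only if $(p_i)\in\Sh$, and the following threshold is exact.

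\begin{theorem}\label{thm:shearer}
Consider an extremal instance with $((1+\epsilon)p_i)_i\in\Sh$, where $0<\epsilon\le1$. Let each present flaw be selected with probability proportional to the size of its scope. Then the walk reaches a flawless state in at most $2c^2kn^2/\ln(1+\epsilon)$ steps in expectation, where $c=2+\ln(1/\min_{v,a}\mu_v(a))$.
\end{theorem}

\subsection{Arbitrary Instances}

When the arity is bounded, resampling one variable costs only a constant factor.

\begin{theorem}\label{thm:arity}
Let $\gamma_i=2(4\e k)^kp_i$. If $\gamma\in\Sh$, then for every integer $N\ge n$ the walk takes $4k^2N$ or more steps with probability at most $\e^{-kN/2}+2^{-N}/q(\gamma)$.
\end{theorem}

For large arity we allow a few variables per step. The \emph{$\beta$-walk} resamples each variable of the selected flaw independently with probability $\beta$. For its flaw choice, fix an order on $V$ and call the first variable of a scope its \emph{anchor}. The $\beta$-walk selects any present flaw whose anchor is earliest.

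\begin{theorem}\label{thm:partial}
Let $p_i\le p$ for all $i$. Suppose that every variable lies in at most $d$ scopes, and that these scopes together contain at most $\Delta$ variables. If for some integer $J\ge1$,
\[
\delta:=\left(1-(1-\beta)^J\right)\ln\frac1p-\ln(2d)-J\ln(4\e\Delta^2)>0\enspace ,
\]
then the $\beta$-walk reaches a flawless state in at most $J(K_0+n+1)/\delta$ steps in expectation.
\end{theorem}

One takes $J$ to be a multiple of $1/\beta$. The point is that $J$ multiplies $\ln\Delta$ but not $\ln d$, and $d$ can be exponentially larger than $\Delta$.

\subsection{Comparison with the Resampling Algorithm}\label{sec:open}

The theorem of Moser and Tardos needs nothing beyond~\eqref{eq:LLL}. Our results fall short of this in one regime: non-extremal instances of large arity whose dependency graph grows quickly. There we do not know whether the single-variable walk reaches the LLL threshold. In particular, we do not prove that WalkSAT solves \emph{every} $k$-CNF formula with $2^{(1-o(1))k}$ occurrences per variable. Theorems~\ref{thm:first} and~\ref{thm:shearer} show that Shearer's threshold is the right one for all instances on a complete dependency graph and for extremal instances on all graphs. We conjecture that it is the right one in general.

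\section{Bounding the Drift of a Potential}\label{sec:potential}

A \emph{density} is a function $\phi\ge0$ on $\Omega$ with $\E_\mu\phi=1$, and $\E_\phi$ denotes expectation under the distribution $\phi\mu$. We identify distributions, such as $\theta$, with their densities. For $S\subseteq V$, let $\phi_S=\E_\mu[\phi\mid\sigma_S]$ be the density of the marginal on $S$, so that $\phi_\emptyset=1$. Let $E_v$ be the operator that averages variable $v$ under $\mu_v$, and let $\KL(\phi)=\E_\phi\ln\phi\ge0$. We use three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1}
If $\phi$ vanishes outside $f_i$, then $\KL(\phi_{V_i})\ge\ln(1/p_i)$.
\item\label{F2}
The increment $\KL(\phi_{S\cup\{v\}})-\KL(\phi_S)$ is non-decreasing in $S\not\ni v$, because $\mu$ is a product measure and conditioning reduces entropy. Hence $\sum_U\KL(\phi_U)\le\KL(\phi)$ for disjoint sets $U$. Also, the average of $\KL(\phi_S)$ over the $j$-subsets of $U$ is convex in $j$, so it is at most $(j/|U|)\KL(\phi_U)$.
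\item\label{F3}
For any density $g$, the relative entropy $\E_\phi\ln(\phi_S/g_S)$ is non-negative and non-decreasing in $S$.
\end{enumerate}

Given a linear order on a set $U$, write $g_{\prec v}$ for $g_S$ with $S=\{u\in U:u\prec v\}$, and define $g_{\preceq v}$ similarly. The next lemma says that the price of using $g$ in place of $\phi$ is paid only once, however the variables of interest are interleaved with the others.

\begin{lemma}\label{lem:chain}
Let $\phi,g$ be densities with $\phi_U\le Cg_U$. Let $A\subseteq W\subseteq U$, and fix an order on $U$ in which all of $W\setminus A$ precedes all of $A$. Then
\[
\E_\phi\sum_{v\in A}\ln\frac{g_{\preceq v}}{g_{\prec v}}\ge\KL(\phi_W)-\KL(\phi_{W\setminus A})-\ln C\enspace .
\]
\end{lemma}

\begin{proof}
Write $\E_\phi\ln g_S=\KL(\phi_S)-b(S)$, where $b(S)=\E_\phi\ln(\phi_S/g_S)$. The term of $v$ is the increment of $\KL(\phi_S)$ minus the increment of $b(S)$, when $v$ is added to its predecessors. By~\ref{F3}, the increments of $b$ are non-negative, and over all of $U$ they sum to $b(U)\le\ln C$. So over $A$ they sum to at most $\ln C$. By~\ref{F2}, the increments of $\KL$ can only decrease if we discard the predecessors outside $W$. They then telescope to $\KL(\phi_W)-\KL(\phi_{W\setminus A})$.
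\end{proof}

Let $U\subseteq V$ have size $u\ge1$, and let $g>0$ be a density depending only on the variables in $U$. Define
\[
\Psi=\sum_{\emptyset\ne S\subseteq U}\frac{\ln g_S}{|S|\binom u{|S|}}\enspace .
\]
For each state, this is the potential of Hart and Mas-Colell~\cite{HM} for the cooperative game $S\mapsto\ln g_S$. Its defining property is that its marginal contributions are Shapley values.

\begin{lemma}\label{lem:psi}
Suppose that $g\ge\eta>0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\Psi\ge-H_u\ln(1/\eta)$ everywhere, and $\E_\theta\Psi\le\KL(\theta_U)$.
\item If $\phi_U\le Cg$ and $A\subseteq U$, then $\E_\phi\sum_{v\in A}(\Psi-E_v\Psi)\ge\KL(\phi_A)-\ln C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets of size $j$ have total weight $1/j$ and $g_S\ge\eta$, which gives the first claim. By~\ref{F3}, $\E_\theta\ln g_S\le\KL(\theta_S)$. So by~\ref{F2}, $\E_\theta\Psi\le\sum_{j=1}^u\frac1j\cdot\frac ju\KL(\theta_U)=\KL(\theta_U)$.

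(b) Only the sets $S\ni v$ contribute to $\Psi-E_v\Psi$. For these, Jensen's inequality gives $E_v\ln g_S\le\ln g_{S\setminus\{v\}}$. The weight of such a set is $(|S|-1)!\,(u-|S|)!/u!$. This is the probability that $S$ consists of $v$ and its predecessors in a uniformly random order $\prec$ on $U$. Therefore,
\[
\Psi-E_v\Psi\ge\E_\prec\ln\frac{g_{\preceq v}}{g_{\prec v}}\enspace .
\]
Sum over $v\in A$ and apply Lemma~\ref{lem:chain} with $W=A$ to each order.
\end{proof}

We now bring in the walk. Let $\sigma_0,\sigma_1,\dots$ be its states and let $i_t$ be the flaw addressed at $\sigma_t$. Let $\tau$ be a bounded stopping time that is no later than the first flawless state. Define numbers $w_i\ge0$ and densities $\phi^i$, vanishing outside $f_i$, by
\begin{equation}\label{eq:occ}
w_i\,\phi^i(\sigma)\,\mu(\sigma)=\frac1{|V_i|}\,\E\,\bigl|\{t<\tau:\ \sigma_t=\sigma,\ i_t=i\}\bigr|\enspace .
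\end{equation}
If $w_i=0$ we take $\phi^i=\one_{f_i}/p_i$. Note that $\E\tau\le k\sum_iw_i$. These objects are deterministic, so we are free to build $g$ from them.

\begin{lemma}\label{lem:key}
Let $g\ge\eta>0$ be a density depending only on $U$. Suppose that $\phi^i_U\le C_ig$ for all $i\sim U$ with $w_i>0$. Then, summing over these $i$,
\[
\sum_iw_i\left(\KL(\phi^i_{V_i\cap U})-\ln C_i\right)\le\KL(\theta_U)+H_{|U|}\ln\frac1\eta\enspace .
\]
\end{lemma}

\begin{proof}
Given the past and $i_t=i$, the expected value of $\Psi(\sigma_t)-\Psi(\sigma_{t+1})$ is the average of $(\Psi-E_v\Psi)(\sigma_t)$ over $v\in V_i$. The terms with $v\notin U$ vanish. Summing over $t<\tau$ and using~\eqref{eq:occ},
\[
\E\Psi(\sigma_0)-\E\Psi(\sigma_\tau)=\sum_{i\sim U}w_i\,\E_{\phi^i}\sum_{v\in V_i\cap U}(\Psi-E_v\Psi)\enspace .
\]
Bound the left side by Lemma~\ref{lem:psi}(a) and the right side by Lemma~\ref{lem:psi}(b).
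\end{proof}

\section{Proof of Theorems~\ref{thm:first}--\ref{thm:main}}

Throughout, $\tau$ is the minimum of the relevant hitting time and an arbitrary integer $T$. Our bounds on $\E\tau$ do not depend on $T$, so they pass to the hitting time by monotone convergence.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
For the first statement set $M=1$. Let $w=\sum_iw_i$, which we may assume is positive, and let $\nu=\sum_iw_i\phi^i/w$. In both statements,
\[
w_i\phi^i\le w\nu/M\enspace .
\]
This is trivial for $M=1$. In the second statement it follows from~\eqref{eq:occ}, since before time $\tau$ each flaw is selected with probability at most $1/M$.

Apply Lemma~\ref{lem:key} with $U=V$, $\eta=\epsilon/2$, $g=(1-\eta)\nu+\eta$ and $C_i=w/((1-\eta)Mw_i)$. By~\ref{F1} and the log-sum inequality,
\[
K_0+H_n\ln\frac2\epsilon\ge\sum_{i:\,w_i>0}w_i\ln\frac{(1-\eta)Mw_i}{w\,p_i}\ge w\ln\frac{(1-\eta)M}{\sum_ip_i}\ge w\ln\frac{1-\epsilon/2}{1-\epsilon}\ge\frac{\epsilon w}2\enspace .
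\]
The theorem follows, since $\E\tau\le kw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a block $U$, take
\[
g=\frac1{Z_U}\Bigl(1+\sum_{j\sim U}\psi_j\phi^j_U\Bigr)\enspace .
\]
This is a density, and Lemma~\ref{lem:key} applies with $\eta=1/Z_U$ and $C_i=Z_U/\psi_i$. The term $\KL(\phi^i_{V_i\cap U})$ is at least $\ln(1/p_i)$ if $V_i\subseteq U$, and is non-negative otherwise. Sum the lemma over the blocks, bound $\sum_U\KL(\theta_U)$ by $K_0$ using~\ref{F2}, and take expectations over $\mathcal P$. By~\eqref{eq:main} we get $\delta\sum_iw_i\le T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We use the random partition of Calinescu, Karloff and Rabani~\cite{CKR}. For each variable $v$ fix a flaw $a(v)$ whose scope contains $v$. Choose $\rho\in\{1,\dots,R\}$ and an order on the flaws, uniformly and independently. Assign $v$ to the first flaw within distance $\rho$ of $a(v)$. The variables assigned to the same flaw form a block.

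Let $\ell=\ln(1/p)$ and set all $\psi_i=1$. Every flaw meeting the block of $j$ is within distance $R+1$ of $j$. Hence $\ln Z_U\le\ln(2B)\le\ell-2$.

Fix $i$ and let $b_r$ be the size of the ball of radius $r$ around $i$. For $v\in V_i$, the flaw $a(v)$ is within distance $1$ of $i$. So $V_i$ lies in one block whenever the first flaw in the ball of radius $\rho+1$ belongs to the ball of radius $\rho-1$. Therefore,
\[
\xi:=1-\alpha_i\le\frac1R\sum_{r=1}^R\left(1-\frac{b_{r-1}}{b_{r+1}}\right)\le\frac1R\sum_{r=1}^R\ln\frac{b_{r+1}}{b_{r-1}}\le\frac{2\ln B}R\le\frac1{k\ell}\enspace .
\]
A scope meets at most $k$ blocks, so the left side of~\eqref{eq:main} is at least
\[
(1-\xi)\ell-(1+(k-1)\xi)(\ell-2)\ge2-k\xi\ell\ge1\enspace .
\]
Finally $T_0\le K_0+n\ell$, because $H_{|U|}\le|U|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shearer}}

We first prove an entropy inequality that holds for every instance, extremal or not. It combines two known ideas. Harvey, Srivastava and Vondr\'ak~\cite{HSV} fix variables one at a time while staying inside $\Sh$. The ``specialists'' algorithm of Freund, Schapire, Singer and Warmuth~\cite{FSSW} reweights only the experts who have an opinion on the current outcome. Here the experts are the flaws, and the reweighting preserves $q$. We use the recursion
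\begin{equation}\label{eq:rec}
q_S(x)=q_{S\setminus\{i\}}(x)-x_i\,q_{S\setminus\Gamma(i)}(x)\qquad(i\in S)\enspace .
\end{equation}

\begin{lemma}\label{lem:clique}
Let $x\in\Sh$, and let $y\ge0$ agree with $x$ outside a clique. If $q(y)>0$, then $y\in\Sh$.
\end{lemma}

\begin{proof}
An independent set meets a clique at most once. So $q$ is affine, hence positive, on the segment from $x$ to $y$. If the segment leaves $\Sh$, let $z$ be its first point outside $\Sh$. By continuity $q_S(z)\ge0$ for all $S$, so by~\eqref{eq:rec} the value $q_S(z)$ is non-increasing in $S$. Then $q_S(z)\ge q(z)>0$ for all $S$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:predict}
Let $x\in\Sh$ have positive entries. There are functions $\pi_v\ge0$ on $\Omega$, with $E_v\pi_v=1$ for every $v$, such that
\[
\prod_{v\in V_i}\pi_v(\sigma)\ge\frac{x_i}{p_i}\qquad\text{for all $i\in[m]$ and $\sigma\in f_i$}\enspace .
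\]
\end{lemma}

\begin{proof}
Reveal the variables of $\sigma$ in a fixed order. We maintain a vector $y\in\Sh$, which depends only on the revealed values and initially equals $x$. Suppose that $v$ is next, and let $K=\{i:v\in V_i\}$, a clique. We have
\[
q(y)=q_{[m]\setminus K}(y)-\sum_{i\in K}c_iy_i\enspace ,\qquad c_i=q_{[m]\setminus\Gamma(i)}(y)>0\enspace ,
\]
where neither the first term nor the $c_i$ involve the coordinates in $K$. For $i\in K$ let
\[
r_i=\frac{\mu(f_i\mid\sigma_{\preceq v})}{\mu(f_i\mid\sigma_{\prec v})}\enspace ,\qquad\text{and define}\qquad
\pi_v=\frac{\sum_{i\in K}c_iy_ir_i}{\sum_{i\in K}c_iy_i}\enspace ,
\]
reading either ratio as $1$ if its denominator is zero. Since $E_vr_i=1$, we have $E_v\pi_v=1$.

For $i\in K$, replace $y_i$ by $y_ir_i/\pi_v$, or by $0$ if $\pi_v=0$. This does not increase $\sum_{i\in K}c_iy_i$, so it does not decrease $q(y)$. By Lemma~\ref{lem:clique}, $y$ stays in $\Sh$.

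If $\sigma\in f_i$, then all the ratios $r_i$ are positive and their product is $1/p_i$. By induction $y_i$ stays positive and $\pi_v(\sigma)>0$ for $v\in V_i$. The final value of $y_i$ is therefore $x_i/\bigl(p_i\prod_{v\in V_i}\pi_v(\sigma)\bigr)$. It is less than $1$, because $q_{\{i\}}(y)>0$.
\end{proof}

For $F\ge0$ let $\Ent_vF=E_v(F\ln F)-(E_vF)\ln(E_vF)$. Similarly, $\Var_v$ and $\Cov_v$ denote variance and covariance in the variable $v$ alone.

\begin{lemma}\label{lem:ent}
Let $x\in\Sh$ have positive entries. For each $i$, let $F_i\ge0$ vanish outside $f_i$. Then
\[
\sum_{v\in V}\E_\mu\,\Ent_v\Bigl(\sum_{i:\,v\in V_i}F_i\Bigr)\ge\sum_{i\in[m]}\E_\mu[F_i]\,\ln\frac{x_i}{p_i}\enspace .
\]
\end{lemma}

\begin{proof}
Since $E_v\pi_v=1$, non-negativity of relative entropy gives $\Ent_vF\ge E_v(F\ln\pi_v)$ for every $F\ge0$. So the left side is at least $\sum_i\E_\mu\bigl[F_i\sum_{v\in V_i}\ln\pi_v\bigr]$, and Lemma~\ref{lem:predict} applies.
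\end{proof}

Now let the instance be extremal. Let $\mathcal B_v$ be the union of the flaws whose scope contains $v$. This union is disjoint. Let $a(\sigma)=|\{v:\sigma\in\mathcal B_v\}|$. The flaws present in $\sigma$ have disjoint scopes, so the walk resamples a uniformly random one of these $a(\sigma)$ variables.

Let $\Omega_j$ be the set of states with exactly $j$ flaws, for $1\le j\le n$. If $\sigma\in\Omega_j\cap\mathcal B_v$, then changing $v$ leads either to a state in $\Omega_j\cap\mathcal B_v$ or to a state outside $\mathcal B_v$ with $j-1$ flaws. So the number of flaws never increases, and it suffices to bound the time spent in each $\Omega_j$.

Let $Q$ be the transition operator restricted to $\Omega_j$, and let $h,h'$ vanish outside $\Omega_j$. By the previous paragraph, $E_vh=E_v(h\one_{\mathcal B_v})$ on $\Omega_j\cap\mathcal B_v$. Hence
\begin{align*}
\E_\mu[a\,h'\,Qh]&=\sum_v\E_\mu\bigl[E_v(h'\one_{\mathcal B_v})\,E_v(h\one_{\mathcal B_v})\bigr]\enspace ,\\
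\E_\mu[a\,h'(h-Qh)]&=\sum_v\E_\mu\Cov_v(h'\one_{\mathcal B_v},h\one_{\mathcal B_v})\enspace .
\end{align*}
The first identity shows that $Q$ is self-adjoint and positive semidefinite in $L^2(\Omega_j,a\mu)$.

Rothaus' inequality~\cite{Rothaus} states that $\Ent(X^2)\le\Ent((X-\E X)^2)+2\Var X$ for a random variable $X$ on a finite probability space. Also $\Ent_vF\le(c-2)E_vF$, since $F\le\e^{c-2}E_vF$. Together these give $\Ent_v(X^2)\le c\Var_vX$. Apply Lemma~\ref{lem:ent} with $x_i=(1+\epsilon)p_i$ and $F_i=h^2\one_{f_i}$. Since $a\le jk$ on $\Omega_j$, we get
\[
\E_\mu[a\,h(h-Qh)]\ge\frac1c\sum_v\E_\mu\Ent_v(h^2\one_{\mathcal B_v})\ge\frac{j\ln(1+\epsilon)}c\,\E_\mu h^2\ge\lambda\,\E_\mu[a\,h^2]\enspace ,
\]
where $\lambda=\ln(1+\epsilon)/(ck)$. So $Q$ has norm at most $1-\lambda$.

On $\Omega_j$ we have $1\le a\le n$, and every state has $\mu(\sigma)\ge\e^{-(c-2)n}$. The probability of staying in $\Omega_j$ for $t$ steps, starting from $\sigma$, is therefore
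\[
(Q^t\one)(\sigma)\le(1-\lambda)^t\sqrt{n/\mu(\sigma)}\le(1-\lambda)^t\,\e^{cn/2}\enspace .
\]
The expected time in $\Omega_j$ is thus at most $cn/(2\lambda)+1+1/\lambda\le2cn/\lambda$. Summing over $j$ proves the theorem. \qed

\section{Proof of Theorems~\ref{thm:arity} and~\ref{thm:partial}}

\begin{proof}[Proof of Theorem~\ref{thm:arity}]
As in~\cite{MT}, draw in advance independent table entries $X_{v,1},X_{v,2},\ldots$ from $\mu_v$, and let the $j$-th resampling of $v$ use $X_{v,j}$. Let $X_{v,0}$ be the starting value of $v$. Initially we \emph{mark} the entries $X_{v,0}$. Call a step \emph{fresh} if none of the current entries of its scope is marked. At a fresh step we mark all these entries, before resampling.

Let $T=4k^2N$. Given the past, every step replaces a marked entry with probability at least $1/k$. By the Chernoff bound, the probability that the walk lasts $T$ steps but replaces fewer than $2kN$ marked entries is at most $\e^{-kN/2}$. There are $n\le N$ initial marks, and a fresh step adds at most $k$. So outside this event, a walk that lasts $T$ steps makes at least $N$ fresh steps among them.

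We record the first $N$ fresh steps in two parts. The first is their sequence of flaws, up to exchanging consecutive flaws with disjoint scopes. Such an equivalence class is called a \emph{trace}. The second gives, for each of these steps and each $v$ in its scope, the increase in the index of $v$'s entry since the previous fresh step containing $v$, or since the start. These are at most $kN$ positive integers with sum at most $T$. So for each trace there are at most $\binom T{kN}\le(4\e k)^{kN}$ possibilities.

The record determines the entries read by each of the $N$ steps. These sets of entries are disjoint and contain no starting values. So a record with flaws $i_1,\dots,i_N$ occurs with probability at most $\prod_jp_{i_j}$. By the Cartier--Foata identity~\cite{CF} (see also~\cite{KS}), for $\gamma\in\Sh$ the sum of $\prod_j\gamma_{i_j}$ over all traces equals $1/q(\gamma)$. The total probability of all records is therefore at most $2^{-N}/q(\gamma)$.
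\end{proof}

For Theorem~\ref{thm:partial} we record the anchors of the flaws addressed, but not the flaws. The count below follows the break sequences of~\cite{AI}.

\begin{lemma}\label{lem:count}
The anchors $z_1,\dots,z_t$ of the first $t$ steps of the $\beta$-walk can take at most $2^n(\e\Delta^2)^t$ values.
\end{lemma}

\begin{proof}
Call a variable \emph{active} if it is the anchor of a present flaw. Let $Y_s$ be the set of variables $v$ for which there is $s'\in[s,t]$ such that $z_{s'}=v$ and $v$ is active before each of the steps $s,\dots,s'$. Then $z_s$ is the earliest element of $Y_s$, and $Y_{t+1}=\emptyset$.

Moreover, $Y_{s+1}$ is the disjoint union of $Y_s\setminus\{z_s\}$ and a set $Y'_s$, each element of which is either $z_s$ or was made active by step $s$. So $Y'_s$ lies in a set of at most $\Delta^2$ variables determined by $z_s$. Also $\sum_s|Y'_s|=t-|Y_1|\le t$. The sequence is therefore determined by $Y_1$ and a binary string of length $t\Delta^2$ with at most $t$ ones.
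\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $V=S_0\supseteq S_1\supseteq\dots\supseteq S_J$ be random sets, independent of the walk, where $S_{j+1}$ omits each element of $S_j$ independently with probability $\beta$. For densities $\nu$ and $g$, define
\[
\Phi(\nu)=\sum_{j<J}\E\,\KL(\nu_{S_j})\enspace ,\qquad\Psi_g=\sum_{j<J}\E\ln g_{S_j}\enspace ,
\]
with expectations over the sets. We follow $\Phi$ of the law of the current state, conditional on the anchors so far. It starts at most at $JK_0$ and is never negative.

\emph{Revealing an anchor.} Conditioning on a random variable raises the expected value of each $\KL(\nu_S)$ by its mutual information with $\sigma_S$. This is at most its entropy. Let $\tau$ be the number of steps, truncated at $T$, and treat stopping as a special anchor. Then all the conditioning together raises $\E\Phi$ by at most $J$ times the entropy of $(z_1,\dots,z_\tau)$. By Lemma~\ref{lem:count}, giving weight $2^{-(n+1)}(2\e\Delta^2)^{-t}$ to each sequence of length $t$ uses total weight at most $1$. So this entropy is at most $n+1+\E\tau\cdot\ln(2\e\Delta^2)$.

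\emph{Taking a step.} Condition on the anchors up to and including the current one. The law of the state is $\nu=\sum_iw_i\phi^i$. Here $w_i$ is the probability that $f_i$ is selected, $\phi^i$ vanishes outside $f_i$, and at most $d$ terms are non-zero. Let $\nu'$ be the law after the step, and let $g=(\nu+\nu')/2$. By~\ref{F3} we have $\Phi(\nu)\ge\E_\nu\Psi_g$. Since $\nu'\le2g$, we have $\Phi(\nu')\le\E_{\nu'}\Psi_g+J\ln2$. It remains to bound the drop in $\Psi_g$.

Suppose that $f_i$ is selected, and let $L_j=V_i\cap(S_j\setminus S_{j+1})$. Given $S_j$, the set of resampled variables in $S_j$ has the same law as $L_j$. So by Jensen's inequality the expected drop in $\Psi_g$ is at least
\[
\E\,\E_{\phi^i}\sum_{j<J}\ln\frac{g_{S_j}}{g_{S_j\setminus L_j}}\enspace .
\]
Order $V$ so that every $S_j$ is an initial segment and, for $j<J$, the set $L_j$ comes last within $S_j$. The inner sum is then the one in Lemma~\ref{lem:chain}, with $W=V_i$, $A=V_i\setminus S_J$ and $C=2/w_i$. By~\ref{F2}, $\E\,\KL(\phi^i_{V_i\cap S_J})\le(1-\beta)^J\KL(\phi^i_{V_i})$. Using~\ref{F1} and $\sum_iw_i\ln(1/w_i)\le\ln d$, we conclude that
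\[
\Phi(\nu)-\Phi(\nu')\ge\left(1-(1-\beta)^J\right)\ln\frac1p-\ln(2d)-J\ln2\enspace .
\]

Adding up the two effects gives $0\le JK_0+J(n+1)-\delta\,\E\tau$. Now let $T\to\infty$.
\end{proof}

\section{Application to Satisfiability}\label{sec:sat}

\subsection{Earlier Works and Statement of Result}

In a $k$-CNF formula every clause has exactly $k$ distinct variables. Papadimitriou~\cite{Papa} proved that WalkSAT solves every satisfiable 2-CNF formula in $O(n^2)$ expected flips. For $k\ge3$, most polynomial bounds concern random or randomly perturbed formulas. Alekhnovich and Ben-Sasson~\cite{AB} treated random 3-CNF formulas of density below $1.63$. For large $k$, Coja-Oghlan et al.~\cite{CFFKV} reached density of order $2^k/k^2$, and Coja-Oghlan and Frieze~\cite{CoF} density of order $2^k/k$.

For worst-case formulas of bounded degree, the closest work that we know is that of Gao, He and Jiang~\cite{GHJ} on 3-CNF. They show that WalkSAT takes linear time with two occurrences per variable and can take superpolynomial time with three. For large $k$, satisfiability is guaranteed up to $(2/\e+o(1))2^k/k$ occurrences per variable and no further~\cite{GST}.

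\begin{theorem}\label{thm:sat}
The following hold for $k$-CNF formulas, from every starting assignment.
\begin{enumerate}[label=(\alph*)]
\item
On every formula, WalkSAT with uniform clause choice reaches an assignment violating at most $m/2^k$ clauses in expected polynomial time.
\item
Suppose that for all $\rho\ge1$, every ball of radius $\rho$ in the dependency graph has at most $D\rho^r$ clauses. If $D\le2^k/(15(2k^3)^r)$, then WalkSAT, with any clause choice, satisfies the formula in $O(k^2n)$ expected flips.
\item
Suppose that the variables are placed in $\mathbb R^r$ so that every clause has $\ell_\infty$-diameter at most $1$, and at most $D$ clauses meet any axis-parallel unit cube. Then the conclusion of (b) holds for $D\le2^k/(15(3rk)^r)$.
\item
Let $0<\epsilon<1$ and let $k$ be large enough in terms of $\epsilon$. Suppose that every variable occurs in at most $2^{(1-\epsilon)k}$ clauses, which together contain at most $\Delta$ variables. Then for some $\beta$ with $\beta k=O(\epsilon^{-1}\ln(4/\epsilon)\ln\Delta)$, the $\beta$-walk satisfies the formula in $O(n)$ expected steps.
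\end{enumerate}
\end{theorem}

For $k\ge3$, no polynomial algorithm improves the fraction $2^{-k}$ in (a) by a constant, even on satisfiable formulas, unless $\mathrm P=\mathrm{NP}$~\cite{Hastad}. Parts (b) and (c) are optimal up to the polynomial in $k$, since the $2^k$ clauses on a single set of $k$ variables are unsatisfiable.

\subsection{Applying the Framework}

Take $\mu$ uniform, so that $p=2^{-k}$ and $K_0\le n\ln2$. WalkSAT with uniform clause choice is the single-variable walk with uniform flaw choice, with the idle steps deleted. For any other clause choice, let the single-variable walk keep its clause until a variable changes. Deleting idle steps again gives WalkSAT.

For (a), apply Theorem~\ref{thm:first} with $M=\lfloor m/2^k\rfloor+1\ge(m+1)/2^k$ and $\epsilon=1/(m+1)$. For (b), apply Theorem~\ref{thm:ball}, noting that $R+1\le2k^3$.

For (c), let $\mathcal P$ be induced by a grid of side $L=3rk$, shifted uniformly at random. Set all $\psi_i=1$ and let $\ell=k\ln2$. Then $\ln Z_U\le\ln(2DL^r)\le\ell-2$. In each coordinate, independently, a clause is split in two with probability at most $1/L$. So $\alpha_i\ge1-r/L$, and a clause meets at most $(1+1/L)^r\le1+2r/L$ blocks in expectation. The left side of~\eqref{eq:main} is thus at least
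\[
(1-r/L)\ell-(1+2r/L)(\ell-2)\ge2-3r\ell/L\ge1\enspace ,
\]
and Theorem~\ref{thm:main} applies with $T_0\le K_0+n\ell$.

For (d), let $J=\lfloor\epsilon k/(4\log_2(4\e\Delta^2))\rfloor$. If $J\ge\ln(4/\epsilon)$, take $\beta=\ln(4/\epsilon)/J$. Then $(1-\beta)^J\le\epsilon/4$, and Theorem~\ref{thm:partial} applies with $\delta\ge(\epsilon k/2-1)\ln2$, so that $J/\delta=O(1)$. Otherwise $k$ itself is $O(\epsilon^{-1}\ln(4/\epsilon)\ln\Delta)$, and we take $\beta=1$. This is the algorithm of Moser and Tardos, which needs $O(n)$ expected steps because $\e k2^{(1-\epsilon)k}\le2^k$~\cite{MT}. \qed

\begin{thebibliography}{99}
\small

\bibitem{AI} D.~Achlioptas and F.~Iliopoulos. Random walks that find perfect objects and the Lov\'asz local lemma. \emph{J. ACM}, 63(3), 2016.

\bibitem{AIK} D.~Achlioptas, F.~Iliopoulos, and V.~Kolmogorov. A local lemma for focused stochastic algorithms. \emph{SIAM J. Comput.}, 48(5), 2019.

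\bibitem{AB} M.~Alekhnovich and E.~Ben-Sasson. Linear upper bounds for random walk on small density random 3-CNFs. \emph{SIAM J. Comput.}, 36(5), 2007.

\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. In \emph{SODA}, 2001.

\bibitem{CF} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem{CFFKV} A.~Coja-Oghlan, U.~Feige, A.~Frieze, M.~Krivelevich, and D.~Vilenchik. On smoothed $k$-CNF formulas and the Walksat algorithm. In \emph{SODA}, 2009.

\bibitem{CoF} A.~Coja-Oghlan and A.~Frieze. Analyzing Walksat on random formulas. \emph{SIAM J. Comput.}, 43(4), 2014.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.

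\bibitem{FSSW} Y.~Freund, R.~Schapire, Y.~Singer, and M.~Warmuth. Using and combining predictors that specialize. In \emph{STOC}, 1997.

\bibitem{GHJ} M.~Gao, K.~He, and T.~Jiang. Tight variable-occurrence bounds and exponential separations for Moser--Tardos and WalkSAT on 3-CNF. arXiv:2611.09335, 2026.

\bibitem{GST} H.~Gebauer, T.~Szab\'o, and G.~Tardos. The local lemma is asymptotically tight for SAT. \emph{J. ACM}, 63(5), 2016.

\bibitem{GJL} H.~Guo, M.~Jerrum, and J.~Liu. Uniform sampling through the Lov\'asz local lemma. \emph{J. ACM}, 66(3), 2019.

\bibitem{HS} D.~Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{J. ACM}, 66(5), 2019.

\bibitem{HM} S.~Hart and A.~Mas-Colell. Potential, value, and consistency. \emph{Econometrica}, 57(3), 1989.

\bibitem{HSV} N.~Harvey, P.~Srivastava, and J.~Vondr\'ak. Computing the independence polynomial: from the tree threshold down to the roots. In \emph{SODA}, 2018.

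\bibitem{HV} N.~Harvey and J.~Vondr\'ak. An algorithmic proof of the Lov\'asz local lemma via resampling oracles. In \emph{FOCS}, 2015. Full version: arXiv:1504.02044.

\bibitem{Hastad} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.

\bibitem{KS} K.~Kolipaka and M.~Szegedy. Moser and Tardos meet Lov\'asz. In \emph{STOC}, 2011.

\bibitem{Moser} R.~Moser. A constructive proof of the Lov\'asz local lemma. In \emph{STOC}, 2009.

\bibitem{MT} R.~Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM}, 57(2), 2010.

\bibitem{Papa} C.~Papadimitriou. On selecting a satisfying truth assignment. In \emph{FOCS}, 1991.

\bibitem{Rothaus} O.~Rothaus. Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 64, 1985.

\bibitem{Schoning} U.~Sch\"oning. A probabilistic algorithm for $k$-SAT and constraint satisfaction problems. In \emph{FOCS}, 1999.

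\bibitem{SKC} B.~Selman, H.~Kautz, and B.~Cohen. Noise strategies for improving local search. In \emph{AAAI}, 1994.

\bibitem{Shearer} J.~Shearer. On a problem of Spencer. \emph{Combinatorica}, 5(3), 1985.

\end{thebibliography}

\end{document}
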